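\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,slashed}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\delh}{\hat{\partial}}
\newcommand{\Dsl}{\slashed{D}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Estimates for relativistic liquid bodies]{A short proof of the a priori estimates
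for relativistic liquid bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of Oliynyk's a priori estimates for compact relativistic
liquid bodies with vorticity, in the original norms and at the original regularity. The proof
uses one energy identity, obtained by testing the differentiated continuity equation against a
time derivative of a normalized pressure gradient, and the classical divergence-curl estimate.
It needs neither a linear theory for acoustic boundary conditions nor a second wave equation
for the enthalpy.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Relativistic Euler equations}
Let $g$ be a metric of signature $(-,+,+,+)$. The unit four-velocity $v$, energy density $\rho$
and pressure $p$ of a perfect fluid obey
\begin{equation}\label{euler}
\begin{aligned}
v^\mu\nabla_\mu\rho+(\rho+p)\nabla_\mu v^\mu&=0,\\
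(\rho+p)v^\mu\nabla_\mu v_\lambda+\nabla_\lambda p+v_\lambda v^\mu\nabla_\mu p&=0.
\end{aligned}
\end{equation}
The fluid is a barotropic \emph{liquid} if $\rho=\rho(p)$ with $\rho'>0$ and $\rho(0)>0$. A
liquid body occupies a bounded region whose boundary moves with the fluid and carries zero
pressure. Oliynyk \cite[Theorem 8.1]{O17} proved that, under the Taylor sign condition, such
bodies satisfy a priori estimates that lose no derivatives, with the Lagrangian map in
$H^{9/2}$. Our aim is to give a short proof of this result, which is stated below as
Theorem~\ref{apthm}.

Let $\zeta$ be the specific enthalpy and put $\theta_\mu=-\zeta v_\mu$. In Lagrangian
coordinates $(t,x)$, the gradient of the continuity equation is a wave equation for $\theta$
in divergence form. Its flux through the boundary is exactly $\del_t n$, where $n$ is an
outward conormal. The one-form $\psi=d\log\zeta$ equals $\del_t\theta$ up to undifferentiated
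terms, and at the boundary it is a negative multiple of $n$. We set
\begin{equation*}
q=\frac{\psi}{\sqrt{|\psi|^2+d(x)}},
\end{equation*}
where the fixed function $d$ is positive inside the body and vanishes on its boundary. Then
$q=-n/|n|$ on the boundary.

We test the seventh time derivative of the wave equation against $\del_t^7q$. The maps
$\psi\mapsto q$ and $n\mapsto n/|n|$ are both gradients of convex functions, so this produces a
non-negative interior energy and a non-negative boundary energy. No derivative of the Taylor
coefficient appears on the boundary, because $|\psi|$ has been divided out there. The interior
energy degenerates in one direction near the boundary, and linear algebra recovers that
direction from the divergence and curl of $\theta$. An elliptic estimate then converts time
derivatives into spatial ones.

\subsection{Comparison with existing results}
The proof in \cite{O17} derives a coupled wave system for the length and the direction of
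$\psi$, and combines two sets of boundary conditions using three free parameters. It then
verifies a complementing condition and applies an existence and regularity theory for linear
wave equations with acoustic boundary conditions, which is developed for the purpose. None of
these steps is needed here. We do not reprove that linear theory, and unlike \cite{O17} we do
use a divergence-curl estimate.

Trakhinin \cite{Tra09} had earlier treated relativistic liquids by a Nash--Moser iteration, and
existence without derivative loss was proved in \cite{O19}. The simplest previous approach known
to us is that of Miao, Shahshahani and Wu \cite{MSW}. They treat the hard phase model in
Minkowski space and outline the general barotropic case, which Hao, Huo and Miao \cite{HHM} carry
out together with the Einstein equations. In this approach the wave equation for the velocity is
coupled to a Dirichlet wave equation for the material derivative of the squared enthalpy, and two
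further multiplier identities control the boundary traces. The energy contains one more
derivative of the enthalpy than of the velocity, which the norm in Theorem~\ref{apthm} does not
supply. Ginsberg \cite{Gin} obtains estimates for small velocities. Ginsberg and Lindblad
\cite{GL} combine tangential energies with a wave equation for the enthalpy, and obtain solutions
in $H^r$, $r\geq10$, for sound speeds close to the speed of light. For Newtonian liquids, see
\cite{CHS13,Lin05}, the estimates of Li \cite{Li}, which also avoid a higher order wave equation
for the density, and the low regularity theory of Luo and Zhang \cite{LZ}.

Several of our ingredients come from earlier work. The wave equation, the formula for its flux,
the idea of normalizing $\psi$, and the norms in which a time derivative counts as half a spatial
derivative are from \cite{O17}. Commuting only with $\del_t$ and then using elliptic estimates is
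the strategy of both \cite{O17} and \cite{MSW}. Christodoulou and Lindblad \cite{CL00} introduced
energies built from a quadratic form that becomes the tangential projection at the boundary,
together with the pointwise recovery of the missing components from divergence and curl; a
spacetime version of this recovery appears in \cite{GL}. Divergence-curl estimates with a normal
trace are used for free boundary fluids in \cite{CS07,CHS13}. Our contribution is the multiplier
$\del_t^7q$ and the observation that the single identity it yields is enough.

\subsection{Overview of this paper}
Section~\ref{enth} fixes the equations and the class of solutions. The interior equations are
derived in Section~\ref{lag} and the boundary conditions in Section~\ref{boundary}.
Section~\ref{lin} contains the norms and an integration formula. The theorem is stated and proved
in Section~\ref{apriori}. Appendix~\ref{calculus} lists the Sobolev space inequalities that we
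quote, and Appendix~\ref{elliptic} proves the divergence-curl estimate.

\section{The enthalpy formulation of the relativistic Euler equations}\label{enth}

\subsection{The equations}
We write $(y^\mu)$ for the coordinates on $\Rbb^4$, $\delh_\mu=\del/\del y^\mu$ and
$|g|=-\det(g_{\mu\lambda})$. Greek indices run from $0$ to $3$ and Latin indices from $1$ to $3$.
Otherwise $|\cdot|$ and the dot product refer to the Euclidean inner product of components.

The enthalpy is defined by $d\zeta/\zeta=dp/(\rho+p)$, with $\zeta=1$ at $p=0$. As in
\cite[\S2.1]{O17}, we regard $p$ as a smooth function of $\zeta\in(0,\infty)$, with $p'>0$ and
$p''>0$.\footnote{If the equation of state is given only for $p\geq0$, we extend $p(\zeta)$ to
$\zeta<1$ so that these inequalities persist.} Then $\rho+p=\zeta p'$, and the square of the
sound speed is $s^2=p'/(\zeta p'')$. Put
\begin{equation*}
\theta_\mu=-\zeta v_\mu,\qquad w^\mu=\zeta^{-1}v^\mu,\qquad
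\varrho=|g|^{1/2}\zeta p',\qquad P^\mu=-\varrho w^\mu .
\end{equation*}
Since $\zeta^2=-g^{\mu\lambda}\theta_\mu\theta_\lambda$, each of $\zeta,w,\varrho,P$ is a smooth
function of $y$ and the timelike covector $\theta$.

The first equation in \eqref{euler} reads $\zeta\nabla_\mu(p'v^\mu)=0$, and the second reads
\begin{equation}\label{psidef}
\psi:=\nabla_w\theta=d\log\zeta .
\end{equation}
Differentiating the formula for $\zeta^2$ gives
$w^\mu\nabla_\lambda\theta_\mu=\delh_\lambda\log\zeta$. The Euler equations therefore take the
classical form
\begin{equation}\label{eulerB}
\delh_\mu P^\mu=0,\qquad w^\mu(\delh_\mu\theta_\lambda-\delh_\lambda\theta_\mu)=0 .
\end{equation}
From $P^\mu=|g|^{1/2}\zeta^{-1}p'g^{\mu\lambda}\theta_\lambda$ and
$\del\zeta/\del\theta_\lambda=v^\lambda$, we find
\begin{equation*}
G^{\mu\lambda}:=\frac{\del P^\mu}{\del\theta_\lambda}=|g|^{1/2}\zeta^{-1}p'\,a^{\mu\lambda},
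\qquad a^{\mu\lambda}=g^{\mu\lambda}+(1-s^{-2})v^\mu v^\lambda .
\end{equation*}
Thus $G$ is symmetric. A non-zero covector that annihilates $w$ is spacelike, so
\begin{equation}\label{Gpos}
G(\xi,\xi)>0\quad\text{whenever $\xi\neq0$ and $\xi_\mu w^\mu=0$.}
\end{equation}

\subsection{Solution assumptions}
We fix a constant $c_0>0$ and assume the following.
\begin{enumerate}
\item[(H.1)] The metric $g$ is smooth on $\Rbb^4$, and $\Omega\subset\Rbb^3$ is bounded and open
with smooth boundary.
\item[(H.2)] The timelike vector field $w$ is $C^8$ and solves \eqref{eulerB} on the closed tube
swept out by $\{0\}\times\overline\Omega$ under its flow for times $0\leq t\leq T$.
\item[(H.3)] On the lateral boundary of the tube, $p=0$ and the derivative of $p$ along the
outward unit normal is at most $-c_0$ (the Taylor sign condition).
\item[(H.4)] On $\{0\}\times\overline\Omega$, we have $w^0\geq c_0$ and $a^{00}\leq-c_0$.
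\end{enumerate}

\begin{rem}
This is the setting of \cite[\S2.4]{O17}, except that we do not need $s^2<1$. Assumption (H.4)
spells out that $\{0\}\times\Omega$ is an initial hypersurface; it is used in
\cite[\S6.1]{O17} through the inequalities $\det J>0$ and $\tilde A^{00}<0$. It is automatic when
$\{0\}\times\overline\Omega$ is spacelike, $w$ points towards increasing $y^0$ and $s^2\leq1$,
for then $a^{00}\leq g^{00}<0$ and $w^0\geq\zeta^{-1}\sqrt{-g^{00}}$.
\end{rem}

\section{The Lagrangian wave formulation}\label{lag}

\subsection{Lagrangian coordinates}
Let $y=\phi(t,x)$ be the flow of $w$, so that $\del_t\phi=w\circ\phi$ and $\phi(0,x)=(0,x)$. We
put $x^0=t$ and $\del_\alpha=\del/\del x^\alpha$. The spacetime and spatial gradients are $\del$
and $D$, and $\dot f=\del_tf$. Components of tensors are always taken in the coordinates $y$ and
then composed with $\phi$, without a change of name. In particular, $\phi$, $w$ and $\theta$ are
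$C^8$ functions on $[0,T]\times\overline\Omega$.

Let $J^\mu_\alpha=\del_\alpha\phi^\mu$ and $A=J^{-1}$. Then
\begin{equation*}
\delh_\mu=A^\alpha_\mu\del_\alpha,\qquad w^\mu\delh_\mu=\del_t,\qquad
A^\alpha_\mu w^\mu=\delta^\alpha_0 ,
\end{equation*}
and every vector field $X$ satisfies the Piola identity
\begin{equation}\label{piola}
\del_\alpha(\det J\,A^\alpha_\mu X^\mu)=\det J\,\delh_\mu X^\mu .
\end{equation}
Taking $X=P$ gives
\begin{equation}\label{mass}
\del_t(\varrho\det J)=0 .
\end{equation}
Since $\det J=w^0$ at $t=0$, it follows that $\det J>0$ everywhere.

\subsection{Divergence and curl}
Set
\begin{equation*}
H_{\alpha\beta}=J^\mu_\beta\,\del_\alpha\theta_\mu,\qquad
B^{\alpha\beta}=\det J\,A^\alpha_\mu A^\beta_\lambda G^{\mu\lambda},\qquad
\omega=\phi^*d\theta .
\end{equation*}
The matrix $(B^{ij})$ is positive definite by \eqref{Gpos}. By \eqref{eulerB} and Cartan's
formula, the Lie derivative of $d\theta$ along $w$ vanishes. Hence the vorticity $\omega$ is
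independent of $t$, and $\omega_{0\beta}=0$. We collect the lower order quantities in
\begin{equation*}
V=(x,\omega,\phi,\theta,J,\dot\theta).
\end{equation*}
The letter $\Fc$ will denote arrays of smooth functions of the arguments shown. They are
determined by $g$, $\Omega$ and the equation of state, and may change from one occurrence to the
next. For example, \eqref{psidef} gives $\psi=\dot\theta+\Fc(\phi,\theta)$.

The chain rule gives
\begin{equation}\label{dP}
\delh_\mu P^\lambda=G^{\lambda\sigma}\delh_\mu\theta_\sigma+\Fc(\phi,\theta).
\end{equation}
The definition of $\omega$ and the trace of \eqref{dP} yield
\begin{equation}\label{divcurl}
H_{\alpha\beta}-H_{\beta\alpha}=\omega_{\alpha\beta},\qquad
B^{\alpha\beta}H_{\alpha\beta}=\Fc(\phi,\theta,J).
\end{equation}
In particular, $H_{\alpha0}=H_{0\alpha}=J^\mu_\alpha\dot\theta_\mu=\Fc(V)$. If we define, for
$\Rbb^4$-valued $u$, the spatial operator
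\begin{equation}\label{Ldef}
\Lc u=\bigl(J^\mu_0\del_iu_\mu,\;\;J^\mu_j\del_iu_\mu-J^\mu_i\del_ju_\mu,\;\;
B^{ij}J^\mu_j\del_iu_\mu\bigr),
\end{equation}
then \eqref{divcurl} implies
\begin{equation}\label{Ltheta}
\Lc\theta=\Fc(V).
\end{equation}

\subsection{The wave equation}
Define $Y^\alpha=(Y^\alpha_\mu)$ by
\begin{equation*}
Y^\alpha_\mu=\det J\,A^\alpha_\lambda\,\delh_\mu P^\lambda .
\end{equation*}
For each $\mu$, the vector field $\delh_\mu P$ is divergence free, so \eqref{piola} gives
$\del_\alpha Y^\alpha=0$. In \eqref{dP}, we may replace $\delh_\mu\theta_\sigma$ by
$\delh_\sigma\theta_\mu+A^\alpha_\mu A^\beta_\sigma\omega_{\alpha\beta}$. Thus
\begin{equation}\label{wave}
\del_\alpha Y^\alpha=0,\qquad Y^\alpha=B^{\alpha\beta}\del_\beta\theta+\Fc(\omega,\phi,\theta,J).
\end{equation}

\section{Boundary conditions}\label{boundary}

\subsection{The flux}
Let $\nu$ be the outward Euclidean unit normal to $\dO$, extended smoothly to $\overline\Omega$,
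and let $\Dsl=D-\nu(\nu\cdot D)$. On $\dO$, the operator $\Dsl$ is the tangential gradient and
\begin{equation*}
n_\mu=\varrho\det J\,\nu_iA^i_\mu
\end{equation*}
is an outward conormal to the tube. The cofactor formula gives
$n_\mu=\frac12\varrho\,\varepsilon_{\lambda\mu\sigma\gamma}\varepsilon^{ijk}
w^\lambda\nu_i\,\del_j\phi^\sigma\del_k\phi^\gamma$. By antisymmetry, $D\phi$ can be replaced here
by $\Dsl\phi$, so that
\begin{equation}\label{nform}
n=\Fc(x,\phi,\theta,\Dsl\phi).
\end{equation}
We differentiate $A^i_\lambda P^\lambda=0$ and use $A^i_\lambda=\delh_\lambda x^i$ to obtain
\begin{equation*}
A^i_\lambda\delh_\mu P^\lambda=-P^\lambda\delh_\mu\delh_\lambda x^i=\varrho\,\del_tA^i_\mu .
\end{equation*}
Together with \eqref{mass}, this shows that
\begin{equation}\label{flux}
\nu_iY^i=\dot n .
\end{equation}

\subsection{The multiplier}
Fix $d\in C^\infty(\overline\Omega)$ with $d>0$ in $\Omega$ and $d=0$ on $\dO$. By \eqref{psidef}
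and (H.3), $\psi$ is a negative multiple of $n$ on $\dO$. Hence
\begin{equation*}
q=\frac{\psi}{\sqrt{|\psi|^2+d}},\qquad \Pi=I-q\otimes q,\qquad
M=\frac{\Pi}{\sqrt{|\psi|^2+d}}
\end{equation*}
are well defined on $[0,T]\times\overline\Omega$, and $(1-|q|^2)I\leq\Pi\leq I$. Moreover,
\begin{equation}\label{qint}
q=\Fc(x,\phi,\theta,\dot\theta),\qquad \frac{\del q}{\del\dot\theta}=M .
\end{equation}
On the boundary we have
\begin{equation}\label{qbdy}
q=-\frac{n}{|n|},\qquad \dot q=-S\dot n,\qquad\text{where } S=\frac{\Pi}{|n|}.
\end{equation}

\subsection{The normal trace}
The boundary operator that accompanies $\Lc$ is
\begin{equation}\label{Bdef}
\Bc u=\nu_iB^{ij}J^\mu_j\,\Dsl u_\mu .
\end{equation}
We contract \eqref{flux} with $\Dsl\phi^\mu$. By \eqref{dP} and $H_{j0}=\Fc(V)$, the left side
becomes
\begin{equation*}
\det J\,\nu_iA^i_\lambda\Dsl P^\lambda=\nu_iB^{i\beta}J^\mu_\beta\Dsl\theta_\mu+\Fc(V)
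=\Bc\theta+\Fc(V).
\end{equation*}
On the right side we use $n=(n\cdot q)q$ and $q_\mu\Dsl\phi^\mu=0$, both of which hold on $\dO$.
The result is
\begin{equation}\label{Btheta}
\Bc\theta=(n\cdot q)\,\Dsl\phi^\mu\,\dot q_\mu+\Fc(V)\qquad\text{on $\dO$.}
\end{equation}

\section{Linear preliminaries}\label{lin}

\subsection{Function spaces}
Let $\Sigma$ stand for $\Omega$ or $\dO$, and let $\ip{\cdot}{\cdot}_\Sigma$ be the inner product
of $L^2(\Sigma)$. We abbreviate the norms of $H^r(\Omega)$ and $H^r(\dO)$ to $\norm{\cdot}_r$ and
$\norm{\cdot}_{r,\dO}$. For integers $2\sigma\geq6$, the energy norms of \cite{O17} at a fixed
time are
\begin{equation*}
\norm{u}_{E^\sigma(\Sigma)}^2=\sum_{k=0}^{2\sigma}\norm{\del_t^ku}^2_{H^{\sigma-k/2}(\Sigma)},
\qquad
\norm{u}_{\Ec^\sigma}^2=\sum_{k=0}^{2\sigma-2}\norm{\del_t^ku}^2_{\sigma-k/2}
+\norm{\del_t^{2\sigma-1}u}_0^2 .
\end{equation*}
The definitions and the trace theorem give
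\begin{gather}
\norm{u}^2_{\Ec^{9/2}}=\norm{u}_{9/2}^2+\norm{\dot u}_{\Ec^4}^2,\qquad
\norm{u}_{E^3(\Omega)}\lesssim\norm{u}_{\Ec^{7/2}}\lesssim\norm{u}_{\Ec^4}
\lesssim\norm{u}_{\Ec^{9/2}},\label{normA}\\
\norm{(\del u,\ddot u)}_{\Ec^{7/2}}+\norm{\del\dot u}_{E^3(\Omega)}
+\norm{(u,\dot u,\Dsl u)}_{E^3(\dO)}\lesssim\norm{u}_{\Ec^{9/2}}.\label{normB}
\end{gather}

\subsection{An integration formula}
The solution is only $C^8$, so we average in time before integrating by parts. Put
$f^\ep(t)=\ep^{-1}\int_t^{t+\ep}f(t')\,dt'$. The commutator argument in the next proof goes back
to Friedrichs \cite{Fri44}.

\begin{lem}\label{intlem}
Suppose that $a=Fu+R$ and $b=\tilde Fu+\tilde R$ on $[0,T]\times\overline\Sigma$, where $u$ is
continuous, the matrices $F,\tilde F$ and the vectors $R,\tilde R$ are continuous together with
their first time derivatives, and $F^{\tr}\tilde F$ is symmetric. Then, for $t<T$,
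\begin{align*}
\lim_{\ep\searrow0}\int_0^t\ip{a^\ep}{\del_tb^\ep}_\Sigma\,dt'
={}&\Bigl[\ip{\tfrac12Fu+R}{\tilde Fu}_\Sigma\Bigr]_0^t
+\int_0^t\Bigl(\tfrac12\ip{Fu}{(\del_t\tilde F)u}_\Sigma\\
&\qquad-\ip{\tfrac12\dot Fu+\dot R}{\tilde Fu}_\Sigma+\ip{a}{\del_t\tilde R}_\Sigma\Bigr)\,dt' .
\end{align*}
\end{lem}
\begin{proof}
If $\dot u$ exists and is continuous, the formula holds without averaging. To see this,
differentiate the bracket and use $F\dot u\cdot\tilde Fu=Fu\cdot\tilde F\dot u$.

In general, $a^\ep=Fu^\ep+R_{(\ep)}$ with $R_{(\ep)}=R^\ep+(Fu)^\ep-Fu^\ep$, and
\begin{equation*}
\del_tR_{(\ep)}=(\dot R)^\ep+(\dot F)^\ep\,u(\cdot+\ep)-\dot Fu^\ep .
\end{equation*}
So $R_{(\ep)}\to R$ and $\del_tR_{(\ep)}\to\dot R$ uniformly, and likewise for $b^\ep$. We apply
the first case to $u^\ep$ and let $\ep\searrow0$.
\end{proof}

\section{A priori estimates}\label{apriori}

The norm in \cite{O17} involves the following additional quantities.
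\begin{enumerate}[(i)]
\item With the Riemannian metric $m^{\mu\lambda}=g^{\mu\lambda}+2v^\mu v^\lambda$, put
$\hat\psi=\psi/|\psi|_m$ and $\Psi=(\hat\psi,|\psi|_m)$.
\item With $\hat\psi^\mu=m^{\mu\lambda}\hat\psi_\lambda$, define on $\dO$ the non-positive matrix
\begin{equation*}
Q=-\kappa\,\varrho^{-1}|n|_g\,|\psi|_m
\begin{pmatrix}m^{\mu\lambda}-\hat\psi^\mu\hat\psi^\lambda&0\\0&0\end{pmatrix}.
\end{equation*}
Here $\kappa\geq0$ is any fixed bounded function of $x$. In \cite{O17}, it is the product of a
constant $\delta$ and the length of a conormal to $\dO$ that is chosen at $t=0$.
\end{enumerate}
Our $\theta$ is the field called $\tilde\theta^0$ in \cite{O17}. We regard $g$, $\Omega$, the
equation of state, $c_0$ and $\sup\kappa$ as fixed.

\begin{thm}\label{apthm}
Suppose that \textup{(H.1)--(H.4)} hold and that $|\psi|_m\geq c_0$ on
$[0,T]\times\overline\Omega$. Let
\begin{equation*}
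\Rc(t)=\sum_{k=0}^5\norm{\del_t^k\phi}^2_{(9-k)/2}+\norm{\phi}^2_{\Ec^4}+\norm{\theta}^2_{\Ec^4}
+\norm{\Psi}^2_{\Ec^4}+\ip{\del_t^7\Psi}{(-Q)\del_t^7\Psi}_{\dO}.
\end{equation*}
Then there are constants $T_*>0$ and $C$, depending only on upper bounds for $\Rc(0)$ and for
the norm $\norm{\omega}_{7/2}$ of the initial vorticity, such that
\begin{equation*}
\norm{\theta(t)}^2_{9/2}+\Rc(t)\leq C,\qquad 0\leq t\leq\min\{T,T_*\}.
\end{equation*}
\end{thm}

In \cite{O17} the constants are displayed as functions of $\Rc(0)$, with the time-independent
vorticity counted among the given coefficients of the system; see \S6.1 there. Those coefficients
enter its elliptic estimate in $H^{7/2}$. The dependence on $\norm{\omega}_{7/2}$ is thus part of
the original result, and Remark~\ref{vortrem} shows that it cannot be removed.

\begin{proof}
We write $C_0$ for constants that depend only on the quantities allowed in the theorem, and we
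estimate
\begin{equation*}
\Nc(t)=\norm{\phi}_{\Ec^{9/2}}+\norm{\theta}_{\Ec^{9/2}},
\end{equation*}
which is continuous in $t$ because $\phi,\theta\in C^8$.

\medskip\noindent\underline{Initial bounds}:
Let $\Vc$ be the open set of values of $V$ at which $\theta$ is timelike, $\det J>0$, $B^{00}<0$
and $|\psi|^2+d>0$. Our interior coefficients $\Fc(V)$ are smooth on $\Vc$.

At $t=0$, both $\theta$ and $w=\dot\phi$ are bounded by $C_0$, and hence so are $\zeta$ and
$\zeta^{-1}$. Also, $\det J=w^0$ and $B^{00}=G^{00}/w^0$ stay away from zero by (H.4). The field
$\psi=|\psi|_m\hat\psi$ is bounded in $\Ec^4$, and hence in $C^1(\overline\Omega)$. By (H.3),
$|\psi|\geq1/C_0$ in a collar of $\dO$ of width $1/C_0$, so $|\psi|^2+d\geq1/C_0$ on $\Omega$.
Therefore $V(0,\cdot)$ takes values in a compact set $\Kc_0\subset\Vc$ that is determined by the
allowed quantities. We fix a compact neighborhood $\Kc\subset\Vc$ of $\Kc_0$. Whenever $V\in\Kc$,
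we have
\begin{equation}\label{nondeg}
\det J\geq1/C_0,\qquad -B^{00}\geq1/C_0,\qquad(B^{ij})\geq I/C_0,
\end{equation}
and also $|n|\geq1/C_0$ on $\dO$.

By Lemma~\ref{complem}, $\dot\phi=\Fc(\phi,\theta)$ and $\dot\theta=\psi+\Fc(\phi,\theta)$ are
bounded by $C_0$ in $\Ec^4$ at $t=0$. Hence $V$ and $\dot q$ are bounded by $C_0$ in $H^{7/2}$ at
$t=0$. Lemma~\ref{elllem}, applied to \eqref{Ltheta} and \eqref{Btheta}, gives
$\norm{\theta(0)}_{9/2}\leq C_0$. By \eqref{normA}, $\Nc(0)\leq C_0$.

\medskip\noindent\underline{The bootstrap assumption}:
Let $\Lambda\geq1$ and $\tau<\min\{T,T_*\}$, and suppose that
\begin{equation}\label{boot}
\Nc\leq\Lambda\quad\text{and}\quad V\in\Kc\qquad\text{for $0\leq t\leq\tau$.}
\end{equation}
We will show that $\Nc\leq C_0\sqrt\Lambda$ on $[0,\tau]$. Constants that may also depend on
$\Lambda$ are written $C_\Lambda$. We take $T_*=T_*(\Lambda)\leq1$ so small that
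$T_*^{1/14}C_\Lambda\leq1$ for each of the finitely many such constants below.

We call a function \emph{controlled} in a given norm if that norm is at most $C_0$ at $t=0$ and
at most $C_\Lambda$ on $[0,\tau]$. We call $f$ \emph{slow} if $f$ and $\dot f$ are both controlled.
By integration in time, the norm of a slow function is at most $C_0$ on all of $[0,\tau]$. In
the energy norms, Lemma~\ref{complem} shows that smooth functions of controlled quantities are
controlled. By the chain rule, smooth functions of slow quantities are then slow. Since
$\dot\phi=\Fc(\phi,\theta)$, we see that $\phi$ is slow in $\Ec^{9/2}$. Applying \eqref{normA} and
\eqref{normB} to $\phi$, $\dot\phi$ and $\theta$, we obtain the following.
\begin{enumerate}[(a)]
\item In $\Ec^{7/2}$, $V$ is slow, and $\del\theta$, $\ddot\theta$, $\dot q$ are controlled.
\item In $E^3(\Omega)$, both $V$ and $\del\theta$ are slow.
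\item In $E^3(\dO)$, the functions $\phi$, $\theta$, $\Dsl\phi$ are slow and $\Dsl\theta$ is
controlled. By \eqref{nform} and \eqref{qbdy}, $n$ and $S$ are slow as well.
\end{enumerate}

The next lemma handles every commutator with $\del_t$ that we will meet.

\begin{lem}\label{comlem}
Let $R_k=\del_t^k(fu+h)-f\del_t^ku$.
\begin{enumerate}[\upshape(i)]
\item If $f,h$ are slow and $u$ is controlled in $E^3(\Sigma)$, then $R_6$ is slow in
$L^2(\Sigma)$.
\item If $f,h$ are slow and $u$ is controlled in $\Ec^{7/2}$, then
\begin{equation*}
\norm{R_k}_{(7-k)/2}+\norm{R_k}_{(6-k)/2,\dO}\leq C_0,\qquad0\leq k\leq6 .
\end{equation*}
\end{enumerate}
\end{lem}
\begin{proof}
Let $1\leq k\leq6$. Then $R_k$ is a linear combination of $\del_t^{k-1}\dot h$ and the products
$\del_t^i\dot f\,\del_t^ju$ with $i+j=k-1$. The derivative $\dot R_k$ has the same form, with $k$
in place of $k-1$. By \eqref{wprod}, both are controlled in $L^2$. This proves (i).

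In case (ii), \eqref{wprod} also shows that $R_k$ is controlled in $H^{(8-k)/2}$. We interpolate
this with $\norm{R_k(t)-R_k(0)}_0\leq\tau C_\Lambda$ and find
\begin{equation*}
\norm{R_k(t)}_{(7-k)/2+1/4}\leq C_0+\tau^{1/14}C_\Lambda\leq C_0 .
\end{equation*}
The exponent on the left exceeds $1/2$, so the trace theorem applies. Finally, $R_0=h$ is slow in
$H^{7/2}$.
\end{proof}

\noindent\underline{The energy estimate}:
Set $\Theta=\del_t^7\theta$.

\begin{lem}\label{enlem}
On $[0,\tau]$, we have
$\sum_\alpha\norm{\Pi\,\del_\alpha\Theta}_0^2+\norm{\del_t^7q}^2_{0,\dO}\leq C_0\Lambda$.
\end{lem}
\begin{proof}
Note that $\dot J=\del w=\Fc(V,\del\theta)$. Differentiating \eqref{wave} and \eqref{qint}
therefore gives
\begin{equation*}
\dot Y^\alpha=B^{\alpha\beta}\del_\beta\dot\theta+\Fc(V,\del\theta),\qquad
\del_\alpha q=M\del_\alpha\dot\theta+\Fc(V,\del\theta).
\end{equation*}
Put $Z^\alpha=\del_t^7Y^\alpha$, $z=\del_t^6q$ and $\eta=\del_t^7n$. We apply
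Lemma~\ref{comlem}(i) to the two equations above and to $\dot q=-S\dot n$, using (b) and (c):
\begin{equation}\label{lead}
\begin{gathered}
Z^\alpha=B^{\alpha\beta}\del_\beta\Theta+R,\qquad
\del_\alpha z=M\del_\alpha\Theta+R\qquad\text{in $\Omega$,}\\
-\dot z=S\eta+R\qquad\text{on $\dO$.}
\end{gathered}
\end{equation}
Here $R$ stands for various remainders that are slow in $L^2$. Each factor in them is a
derivative of order at most six of a $C^7$ function, so they are $C^1$.

By \eqref{nform}, $\dot n=f\cdot(\dot\theta,\Dsl\theta)+h$, where $f$ and $h$ are smooth functions
of $(x,\phi,\theta,\Dsl\phi)$. Lemma~\ref{comlem}(i) and \eqref{normB} then give
\begin{equation}\label{linear}
\norm{\del\Theta}_0+\norm{\eta}_{0,\dO}\leq C_0(1+\Nc).
\end{equation}

The averages $(Z^\alpha)^\ep$ and $\dot z^\ep$ are difference quotients of the $C^1$ functions
$\del_t^6Y^\alpha$ and $z$. By \eqref{wave} and \eqref{flux}, $\del_\alpha(Z^\alpha)^\ep=0$ and
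$\nu_i(Z^i)^\ep=\del_t\eta^\ep$. The divergence theorem for $(Z^\alpha)^\ep\cdot\dot z^\ep$ on
$[0,t]\times\Omega$ reads
\begin{equation}\label{identity}
\int_0^t\Bigl(\ip{(Z^\alpha)^\ep}{\del_t(\del_\alpha z)^\ep}_\Omega
+\ip{-\dot z^\ep}{\del_t\eta^\ep}_{\dO}\Bigr)\,dt'
=\Bigl[\ip{(Z^0)^\ep}{\dot z^\ep}_\Omega\Bigr]_0^t .
\end{equation}
We let $\ep\searrow0$ and use \eqref{lead} and Lemma~\ref{intlem}. In $\Omega$ we take
$u=\del\Theta$, $F=B\otimes I$ and $\tilde F=I\otimes M$, so that $F^{\tr}\tilde F=B\otimes M$ is
symmetric. On $\dO$ we take $u=\eta$, $F=S$ and $\tilde F=I$.

The matrices $B,M,S$ are slow in $L^\infty$. By \eqref{linear}, the resulting time integrals are
at most $\tau C_\Lambda$, the terms at time $0$ are at most $C_0$, and the terms at time $t$ that
contain a remainder are at most $C_0\Lambda$. What is left is
\begin{equation*}
\tfrac12\ip{B^{\alpha\beta}\del_\beta\Theta}{M\del_\alpha\Theta}_\Omega
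-\ip{B^{0\beta}\del_\beta\Theta}{M\dot\Theta}_\Omega+\tfrac12\ip{S\eta}{\eta}_{\dO}
\leq C_0\Lambda .
\end{equation*}
The terms with $B^{0i}$ cancel, and so
\begin{equation*}
\ip{B^{ij}\del_j\Theta}{M\del_i\Theta}_\Omega+\ip{-B^{00}\dot\Theta}{M\dot\Theta}_\Omega
+\ip{S\eta}{\eta}_{\dO}\leq C_0\Lambda .
\end{equation*}
By \eqref{nondeg}, the first two terms bound $\sum_\alpha\norm{M^{1/2}\del_\alpha\Theta}_0^2$.
The lemma now follows from $\Pi^2\leq C_0M$, $S^2\leq C_0S$ and the last equation in
\eqref{lead}.
\end{proof}

\noindent\underline{The missing component}:
We next remove the matrix $\Pi$ from the interior estimate.

\begin{lem}\label{alglem}
On $[0,\tau]$, we have $\norm{\del\Theta}_0\leq C_0\sqrt\Lambda$.
\end{lem}
\begin{proof}
Let $W$ be the matrix $W_{\mu\lambda}=A^\alpha_\mu\del_\alpha\Theta_\lambda$ and put
\begin{equation*}
e=|W\Pi|+|W-W^{\tr}|+|G^{\mu\lambda}W_{\mu\lambda}| .
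\end{equation*}
We differentiate \eqref{divcurl} once in time and apply Lemma~\ref{comlem}(i) with
$u=\del\dot\theta$. This bounds the last two terms of $e$ by $C_0$ in $L^2$. With
Lemma~\ref{enlem}, we get $\norm{e}_0\leq C_0\sqrt\Lambda$. It remains to prove that
$|W|\leq C_0e$ pointwise.

On $\dO$, the covector $q$ has unit length and annihilates $w$, so $G(q,q)\geq1/C_0$ by
\eqref{Gpos}. By (a), the gradient of $G(q,q)$ is bounded by $C_0$. The lower bound therefore
persists in a collar of width $1/C_0$. Outside the collar, $1-|q|^2=d/(|\psi|^2+d)\geq1/C_0$, and
so $|W|\leq C_0|W\Pi|$.

Inside the collar, we use $I=\Pi+q\otimes q$ to write
\begin{equation*}
W=W\Pi+\Pi W(q\otimes q)+c\,q\otimes q,\qquad c=q\cdot Wq .
\end{equation*}
Since $\Pi W=(W\Pi)^{\tr}+\Pi(W-W^{\tr})$, we have $|W-c\,q\otimes q|\leq2e$. Contracting with
$G$ gives $|c|\,G(q,q)\leq C_0e$. Hence $|c|\leq C_0e$ and $|W|\leq C_0e$.
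\end{proof}

\noindent\underline{Spatial derivatives}:
We now trade time derivatives for spatial ones.

\begin{lem}\label{splem}
On $[0,\tau]$, we have $\norm{\del_t^k\theta}_{(9-k)/2}\leq C_0\sqrt\Lambda$ for $0\leq k\leq7$.
\end{lem}
\begin{proof}
Each of these derivatives is slow in $L^2$, so the case $k=7$ follows from Lemma~\ref{alglem}.
Let $k\leq6$ and $r=(7-k)/2$. We apply $\del_t^k$ to \eqref{Ltheta} and \eqref{Btheta} and use
Lemma~\ref{comlem}(ii) with $u=(D\theta,\dot q)$. By (a) and \eqref{prod},
\begin{equation*}
\norm{\Lc\del_t^k\theta}_r\leq C_0,\qquad
\norm{\Bc\del_t^k\theta}_{r-1/2,\dO}\leq C_0\bigl(1+\norm{\del_t^{k+1}q}_{r-1/2,\dO}\bigr).
\end{equation*}
By (a) and \eqref{nondeg}, Lemma~\ref{elllem} applies with $K=C_0$. It gives
\begin{equation}\label{step}
\norm{\del_t^k\theta}_{r+1}\leq C_0\bigl(1+\norm{\del_t^{k+1}q}_{r-1/2,\dO}\bigr).
\end{equation}
For $k=6$, the right side is at most $C_0\sqrt\Lambda$ by Lemma~\ref{enlem}. For $k\leq5$ we have
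$r\geq1$. The trace theorem and Lemma~\ref{comlem}(ii), applied to $\dot q=M\ddot\theta+\Fc(V)$,
then bound the right side of \eqref{step} by $C_0(1+\norm{\del_t^{k+2}\theta}_r)$. Since
$r=(9-(k+2))/2$, downward induction on $k$ completes the proof.
\end{proof}

\noindent\underline{Conclusion}:
Recall that $\phi$ is slow in $\Ec^{9/2}$. With Lemmas~\ref{alglem} and~\ref{splem}, this gives
$\Nc\leq C_1\sqrt\Lambda$ on $[0,\tau]$, where $C_1$ is a constant of type $C_0$. We may assume
that $C_1\geq1+\Nc(0)$. Fix $\Lambda=4C_1^2$ and then $T_*$. The bound becomes $\Nc\leq\Lambda/2$.
Also $|\dot V|\leq C_\Lambda$ by (a), so after decreasing $T_*$ the values of $V$ stay in the
interior of $\Kc$. Both parts of \eqref{boot} hold strictly at $t=0$ and have now been strictly
improved. By continuity, they hold on $[0,\min\{T,T_*\}]$.

The bound on $\Nc$ covers $\norm{\theta}_{9/2}$ and the first three terms of $\Rc$. Because
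$|\psi|_m\geq c_0$, the field $\Psi$ is a smooth function of $(\phi,\theta,\dot\theta)$. It is
therefore bounded in $\Ec^4$ by \eqref{normA} and Lemma~\ref{complem}. On $\dO$, we have
$\hat\psi=-n/|n|_m$, which is slow in $E^3(\dO)$ by (c). In particular,
$\norm{\del_t^7\hat\psi}_{0,\dO}\leq C_\Lambda$. As $Q$ is bounded and acts only on the $\hat\psi$
component of $\Psi$, this bounds the last term of $\Rc$.
\end{proof}

\begin{rem}
The interior lower bound on $|\psi|_m$ was needed only to define and estimate $\Psi$. Since
$\norm{\omega}_{7/2}\lesssim\Nc(0)^2$ by \eqref{divcurl}, the proof also shows that
$\Nc(t)\leq C(\Nc(0))$ for a time depending on $\Nc(0)$, under (H.1)--(H.4) alone. This version
allows the pressure to have critical points.
\end{rem}

\begin{rem}\label{vortrem}
The following shear flows show that $\Rc(0)$ alone does not bound $\norm{\theta(0)}_{9/2}$. Write
$y=(y^0,\vec y\,)$, and let $(r,\varphi,z)$ be cylindrical coordinates for $\vec y$. Let $\Omega$
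be the unit ball and $\Tc\subset\Omega$ a closed solid torus of revolution that avoids the axis.
Choose a Riemannian metric $\gamma$ on $\Rbb^3$ that equals $dr^2+d\varphi^2+dz^2$ on $\Tc$, and a
function $0\leq\chi\in C_c^\infty(\Omega\setminus\Tc)$ with $\chi(0)>0$. For $\ep>0$, set
\begin{equation*}
\log\zeta=\ep\bigl(1-|\vec y\,|^2+y^0\chi(\vec y\,)\bigr),\qquad
g=\zeta^{-2}\bigl(-(dy^0)^2+b\gamma\bigr),
\end{equation*}
where $b>0$ is determined by $b|_{y^0=0}=1$ and $\delh_0\varrho=0$. Then $b=1$ over $\Tc$, and
$d\zeta$ vanishes nowhere. For every smooth $\beta(r,z)$ supported in $\Tc$, the fields
\begin{equation*}
\theta=\cosh\beta\,dy^0+\sinh\beta\,d\varphi,\qquad
w=\cosh\beta\,\delh_0-\sinh\beta\,\del_\varphi
\end{equation*}
solve \eqref{eulerB} with enthalpy $\zeta$. The hypotheses of the theorem hold uniformly for
$|\beta|\leq1$. At $t=0$, the map $\phi$ does not depend on $\beta$, and all time derivatives of
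$\phi$, $\theta$ and $\Psi$ are smooth functions of $(x,\beta)$. Take
$\beta=j^{-4}\beta_0\sin(jz)$ with a fixed $\beta_0\not\equiv0$. Then $\Rc(0)$ stays bounded as
$j\to\infty$, while $\norm{\theta(0)}_{9/2}\to\infty$.
\end{rem}

\appendix

\section{Calculus inequalities}\label{calculus}

We quote the following standard facts; see \cite{RS96,Tay}. Here $\Sigma$ is $\Omega$, $\dO$, a
half-space or its boundary, and $\ell$ is the dimension of $\Sigma$.
\begin{enumerate}[(i)]
\item $H^r(\Sigma)\subset L^\infty(\Sigma)$ for $r>\ell/2$, and the trace maps $H^r$ boundedly to
$H^{r-1/2}$ of the boundary for $r>1/2$.
\item $\norm{u}_{H^{r'}}\lesssim\norm{u}_{L^2}^{1-r'/r}\norm{u}_{H^r}^{r'/r}$ for $0<r'<r$.
\item If $r_1,r_2\geq r\geq0$ and $r_1+r_2-r>\ell/2$, then
\begin{equation}\label{prod}
\norm{fu}_{H^r}\lesssim\norm{f}_{H^{r_1}}\norm{u}_{H^{r_2}} .
\end{equation}
\item If $r>\ell/2$, then
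\begin{equation}\label{moser}
\norm{fu}_{H^r}\lesssim\norm{f}_{L^\infty}\norm{u}_{H^r}+\norm{f}_{H^r}\norm{u}_{L^\infty}.
\end{equation}
\item Let $\Sigma$ be bounded, let $r>\ell/2$, and let $F$ be smooth near a fixed compact set that
contains the range of $u$. Then $\norm{F(u)}_{H^r}\leq C(\norm{u}_{H^r})$.
\end{enumerate}
For $\sigma\geq3$ and integers $i,j\geq0$ with $i+j\leq2\sigma$, a special case of \eqref{prod} is
\begin{equation}\label{wprod}
\norm{fu}_{H^{\sigma-(i+j)/2}}\lesssim\norm{f}_{H^{\sigma-i/2}}\norm{u}_{H^{\sigma-j/2}} .
\end{equation}

\begin{lem}\label{complem}
For $\sigma\geq3$, statement \textup{(v)} also holds for the norms $E^\sigma(\Omega)$,
$E^\sigma(\dO)$ and $\Ec^\sigma$.
\end{lem}
\begin{proof}
The derivative $\del_t^kF(u)$ is a sum of terms
$F^{(l)}(u)\,\del_t^{k_1}u\cdots\del_t^{k_l}u$ with $k_1+\dots+k_l=k$. By (v) and \eqref{wprod},
each term is bounded in $H^{\sigma-k/2}$, with one exception. This is
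$F'(u)\del_t^{2\sigma-1}u$ in the case of $\Ec^\sigma$, and it is bounded in $L^2$, as required.
\end{proof}

\section{Elliptic systems}\label{elliptic}

The following is a form of the classical divergence-curl estimate; compare \cite{ChS17}. We prove
it because we need half-integer exponents and coefficients of limited regularity.

\begin{lem}\label{elllem}
Let $J$ be a $4\times4$ matrix field and $B=(B^{ij})$ a symmetric $3\times3$ matrix field on
$\Omega$, with $\norm{J}_{7/2}+\norm{B}_{7/2}\leq K$, $|\det J|\geq1/K$ and $B\geq I/K$. Define
$\Lc$ and $\Bc$ by \eqref{Ldef} and \eqref{Bdef}. Then, for $r\in\{\frac12,1,\dots,\frac72\}$ and
$u\in H^{r+1}(\Omega,\Rbb^4)$,
\begin{equation*}
\norm{u}_{r+1}\leq C(K)\bigl(\norm{\Lc u}_r+\norm{\Bc u}_{r-1/2,\dO}+\norm{u}_0\bigr).
\end{equation*}
\end{lem}
\begin{proof}
Under a smooth change of the spatial coordinates, we transform the Latin indices of $J^\mu_j$ and
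$B^{ij}$ as tensor indices and treat the $u_\mu$ as scalars. Then $\Lc$ and $\Bc$ keep their form,
up to smooth invertible factors.

\medskip\noindent\underline{Constant coefficients}:
Suppose first that the domain is a half-space and that $J$ and $B$ are constant. By density, we
may take $u$ smooth with bounded support. After a linear change of coordinates, bounded with its
inverse in terms of $K$, we have $B=I$ and the half-space is $\{x^3>0\}$. The gradient of
$J^\mu_0u_\mu$ is part of $\Lc u$, so it is enough to estimate $\xi_j=J^\mu_ju_\mu$. The rest of
$\Lc u$ consists of $\curl\xi$ and $\Div\xi$, and $\Bc u=-\Dsl\xi_3$.

Integration by parts gives
\begin{equation*}
\norm{D\xi}_0^2=\norm{\curl\xi}_0^2+\norm{\Div\xi}_0^2
-2\int_{x^3=0}(\xi_1\del_1\xi_3+\xi_2\del_2\xi_3).
\end{equation*}
We apply this to $L^r\xi$, where $L=(1-\del_1^2-\del_2^2)^{1/2}$. By the duality of
$H^{\pm1/2}(\Rbb^2)$ and the trace theorem,
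\begin{equation*}
\norm{L^{r+1}\xi}_0^2\lesssim\norm{\xi}_r^2+\norm{\Lc u}_r^2
+\norm{\xi}_{r+1}\norm{\Bc u}_{H^{r-1/2}(\Rbb^2)} .
\end{equation*}
The normal derivative $\del_3\xi$ is a linear combination of $\Dsl\xi$, $\curl\xi$ and $\Div\xi$.
Hence
\begin{equation*}
\norm{\xi}_{r+1}\lesssim\norm{\Lc u}_r+\norm{L\xi}_r
\lesssim\norm{\Lc u}_r+\norm{\xi}_{r+1}^{\frac r{r+1}}\norm{L^{r+1}\xi}_0^{\frac1{r+1}} .
\end{equation*}
For the last inequality, extend $\xi$ by a higher order reflection, which commutes with $L$, and
apply H\"older's inequality to its Fourier transform. Young's inequality and interpolation of
$\norm{\xi}_r$ now give the estimate.

\medskip\noindent\underline{Variable coefficients}:
Fix finitely many charts that cover $\overline\Omega$ and flatten the boundary. Let $\chi$ belong
to a subordinate partition of unity whose supports have diameter at most $\delta$, and freeze the
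coefficients at a point of its support. The frozen operators satisfy
\begin{equation*}
\Lc_0(\chi u)=\chi\Lc u+[\Lc,\chi]u-fD(\chi u),\qquad
\Bc_0(\chi u)=\chi\Bc u+[\Bc,\chi]u-f\Dsl(\chi u).
\end{equation*}
Here each $f$ is the difference between the coefficients and their frozen values, cut off at
scale $\delta$. The commutators have order zero, and they are bounded in the relevant norms by
$C_\delta\norm{u}_{r+1/2}$.

The coefficients are bounded in $H^{7/2}\subset C^1\cap W^{2,3}$. So $|D^2f|$ is at most
$C\delta^{-1}$ plus a function bounded in $L^3$, on a set of volume $O(\delta^3)$. It follows that
$\norm{f}_2\leq C(K)\delta^{1/2}$. Using \eqref{prod} if $r\leq2$, and \eqref{moser} with
$H^3\subset W^{1,\infty}$ if $r\geq5/2$, we obtain
\begin{equation*}
\norm{fD(\chi u)}_r+\norm{f\Dsl(\chi u)}_{r-1/2,\dO}
\leq C(K)\delta^{1/2}\norm{\chi u}_{r+1}+C_\delta\norm{u}_{r+1/2}.
\end{equation*}
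We apply the constant coefficient estimate to $\chi u$ and choose $\delta=\delta(K)$ so that the
first term on the right is absorbed. Summing over $\chi$ and interpolating $\norm{u}_{r+1/2}$
between $\norm{u}_0$ and $\norm{u}_{r+1}$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ChS17} C.H.A. Cheng and S. Shkoller, \emph{Solvability and regularity for an elliptic
system prescribing the curl, divergence, and partial trace of a vector field on Sobolev-class
domains}, J. Math. Fluid Mech. \textbf{19} (2017), 375--422.

\bibitem{CL00} D. Christodoulou and H. Lindblad, \emph{On the motion of the free surface of a
liquid}, Comm. Pure Appl. Math. \textbf{53} (2000), 1536--1602.

\bibitem{CHS13} D. Coutand, J. Hole, and S. Shkoller, \emph{Well-posedness of the free-boundary
compressible 3-D Euler equations with surface tension and the zero surface tension limit}, SIAM
J. Math. Anal. \textbf{45} (2013), 3690--3767.

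\bibitem{CS07} D. Coutand and S. Shkoller, \emph{Well-posedness of the free-surface
incompressible Euler equations with or without surface tension}, J. Amer. Math. Soc. \textbf{20}
(2007), 829--930.

\bibitem{Fri44} K.O. Friedrichs, \emph{The identity of weak and strong extensions of differential
operators}, Trans. Amer. Math. Soc. \textbf{55} (1944), 132--151.

\bibitem{Gin} D. Ginsberg, \emph{A priori estimates for a relativistic liquid with free surface
boundary}, arXiv:1811.06915.

\bibitem{GL} D. Ginsberg and H. Lindblad, \emph{On the local well-posedness for the relativistic
Euler equations for a liquid body}, arXiv:2109.01899.

\bibitem{HHM} Z. Hao, W. Huo, and S. Miao, \emph{Well-posedness for the free boundary barotropic
fluid model in general relativity}, arXiv:2410.01616.

\bibitem{Li} L. Li, \emph{A regularity result for the free boundary compressible Euler equations
of a liquid}, arXiv:2212.06918.

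\bibitem{Lin05} H. Lindblad, \emph{Well posedness for the motion of a compressible liquid with
free surface boundary}, Comm. Math. Phys. \textbf{260} (2005), 319--392.

\bibitem{LZ} T. Luo and R. Zhang, \emph{Hadamard local well-posedness for compressible liquids
with a free surface}, arXiv:2609.40163.

\bibitem{MSW} S. Miao, S. Shahshahani, and S. Wu, \emph{Well-posedness of the free boundary hard
phase fluids in Minkowski background and its Newtonian limit}, arXiv:2003.02987.

\bibitem{O17} T.A. Oliynyk, \emph{A priori estimates for relativistic liquid bodies}, Bull. Sci.
Math. \textbf{141} (2017), 105--222; arXiv:1501.00045.

\bibitem{O19} T.A. Oliynyk, \emph{Dynamical relativistic liquid bodies}, arXiv:1907.08192.

\bibitem{RS96} T. Runst and W. Sickel, \emph{Sobolev spaces of fractional order, Nemytskij
operators, and nonlinear partial differential equations}, de Gruyter, 1996.

\bibitem{Tay} M.E. Taylor, \emph{Partial differential equations}, vols. I and III, Springer, 1996.

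\bibitem{Tra09} Y. Trakhinin, \emph{Local existence for the free boundary problem for
nonrelativistic and relativistic compressible Euler equations with a vacuum boundary condition},
Comm. Pure Appl. Math. \textbf{62} (2009), 1551--1594.

\end{thebibliography}

\end{document}
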